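\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\F{{\mathbb F}}\def\E{{\mathbb E}}
\def\BB{{\mathcal B}}\def\FF{{\mathcal F}}\def\GG{{\mathcal G}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\PGL{{\rm PGL}}\def\Sel{{\rm Sel}}\def\Vol{{\rm Vol}}
\def\sol{{\rm sol}}\def\fail{{\rm fail}}\def\tot{{\rm tot}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\diag}{diag}
\def\sd{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Two thirds of the plane cubics in suitable congruence families\\ fail the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava proved that a positive proportion of plane cubics over $\Q$ fail the Hasse principle, and conjectured that the proportion among locally soluble cubics is $2/3$. We reach this constant by imposing finitely many congruence conditions on the coefficients. We construct a sequence of congruence families of ternary cubic forms in which, for every shape of expanding region, the proportion of failures is at least $2/3-o(1)$. With the recently announced $2$-converse theorem, the proportions of failing and of soluble cubics tend to exactly $2/3$ and $1/3$. For binary quartic forms and pairs of quadrics of negative discriminant we obtain the conjectured values $3/4$ and $1/4$ in the same sense.
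\end{abstract}

\section{Introduction}

A plane cubic curve over $\Q$ may have points over every completion of $\Q$ and yet have no rational point, as Selmer's curve $3x^3+4y^3+5z^3=0$ does. Poonen and Voloch~\cite{PV} asked how often this happens. Bhargava~\cite{B} showed that it happens for a positive proportion of integral ternary cubic forms, and that a positive proportion do have a rational zero. He counted forms in the dilates of a region containing the origin. His lower bound for the proportion of failures depends on the region, and for specially chosen regions he sketched a bound of $28.38\%$ \cite[Remark~18]{B}. He conjectured that, for every region, exactly $2/3$ of the locally soluble forms fail \cite[Conjecture~6]{B}.

The proportion of locally soluble cubics is about $97.3\%$~\cite{BCF}. For binary quartic forms, the positivity of the proportion of failures has a second proof~\cite{B2} and has been extended to other global fields~\cite{BSW}. For plane cubics we know of no family of positive density, defined by local conditions, in which a proportion near $2/3$ has been established. The comparison of Selmer averages used in \cite{B} gives only $1/3$, even where root numbers are equidistributed. In this article we construct such families.

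\subsection{Main results}

Let $V$ be the space of ternary cubic forms. A \emph{region} is a compact set $\BB\subset V(\R)$ with nonempty interior and with boundary of measure zero; it need not contain the origin. A \emph{congruence family} is a nonempty union $\Sigma\subset V(\Z)$ of residue classes modulo some integer. Write $N_\tot(\Sigma,t,\BB)$ for the number of forms in $\Sigma\cap t\BB$. Let $N_\sol(\Sigma,t,\BB)$ count those that are \emph{soluble}, meaning that the curve has a rational point, and let $N_\fail(\Sigma,t,\BB)$ count those that are locally soluble but not soluble.

\begin{theorem}\label{main}
There are $\PGL_3(\Z)$-invariant congruence families $\Sigma_1,\Sigma_2,\dots$ such that, for every region $\BB$,
\[
\liminf_{k\to\infty}\ \liminf_{t\to\infty}\frac{N_\fail(\Sigma_k,t,\BB)}{N_\tot(\Sigma_k,t,\BB)}\ \geq\ \frac23 .
\]
\end{theorem}

For example, \emph{there is a congruence family in which more than $66.6\%$ of all ternary cubic forms, ordered by their largest coefficient, fail the Hasse principle}. Every congruence family has positive density, so Theorem~\ref{main} contains \cite[Theorem~1]{B}.

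Theorem~\ref{main} is unconditional. To show that its constant is exact we must produce rational points. Let $c(E)$ denote the corank of the $2^\infty$-Selmer group of an elliptic curve $E/\Q$. We use the following part of the $2$-converse theorem \cite[Theorem~1.1]{OA}:
\begin{equation}\label{conv}
\text{if $c(E)=1$, then $E(\Q)$ has rank $1$.}
\end{equation}
Since \cite{OA} is a recent preprint, we keep this dependence visible.

\begin{theorem}\label{main2}
Granting \eqref{conv}, the same families satisfy, for every region $\BB$,
\[
\lim_{k\to\infty}\ \limsup_{t\to\infty}\left(\left|\frac{N_\fail(\Sigma_k,t,\BB)}{N_\tot(\Sigma_k,t,\BB)}-\frac23\right|+\left|\frac{N_\sol(\Sigma_k,t,\BB)}{N_\tot(\Sigma_k,t,\BB)}-\frac13\right|\right)=0 .
\]
\end{theorem}

For the other genus one models of \cite{B} we obtain the constant of \cite[Conjecture~7]{B}.

\begin{theorem}\label{main3}
Let $V$ be the space of binary quartic forms or of pairs of quaternary quadratic forms, and replace $\PGL_3$ by the group $G$ of \S4. Then Theorems~\ref{main} and~\ref{main2} hold with $3/4$ and $1/4$ in place of $2/3$ and $1/3$, for every region on which the discriminant is nonpositive.
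\end{theorem}

\subsection{Method of proof}

The heuristic in \cite[\S5]{B} rests on three hypotheses. Ranks should be $0$ and $1$ equally often. Solubility should be independent of the number of integral models. Soluble forms should be equidistributed in a fundamental domain. We choose congruence conditions that force what is needed from each hypothesis, up to a small error.

For the first, we take the Jacobians to be quadratic twists $E^d$. Here $E$ runs over a family of positive density, and $d$ runs over a fixed finite set indexed by a cube $\{0,1\}^r$. The idea of controlling $2^\infty$-Selmer groups on products of sets of primes, with help from Ramsey theory, is due to Smith~\cite{Sm1,Sm2}. His theorems fix $E$ and let the primes grow, so that the Chebotarev density theorem applies. Our primes stay fixed while $E$ grows, and the only statistical input to this step is the Bhargava--Shankar count of $2$-Selmer elements.

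The $2$-Selmer groups of the twists are the kernels of the principal submatrices of one alternating matrix over $\F_2$. In \S3 we show that this is usually the adjacency matrix of a quasirandom graph. We also bound $c(E^d)$ using a $2$-adic lift of the matrix, whose entries are polynomials on the cube. (A similar interpolation over cubes of twists is used for another purpose in \cite{OA}.) We know almost nothing about this lift. However, in \S2 we construct a finite graph that forces small corank for \emph{every} lift, and a quasirandom graph contains many copies of it.

The other two hypotheses are treated in \S4. We select the same number of integral models for each Selmer element, and then spread these over the fundamental domain by a Hecke correspondence. As in \cite{B}, the average size of the $5$-Selmer group controls curves of large rank.

\subsection{What remains of the conjectures}

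We do not prove the conjectures of \cite{B} for $\Sigma=V(\Z)$. The densities of our families tend to zero, and we do not improve the figure $28.38\%$ for $V(\Z)$ itself. What Theorem~\ref{main2} shows is that, if the proportion of failures among locally soluble cubics exists and is unaffected by congruence conditions, then it is $2/3$. The sign condition in Theorem~\ref{main3} is there because we do not determine how a generator of $E(\Q)$ is distributed between two real components.

\section{Every $2$-adic lift of a certain graph usually has corank at most one}

Polynomials on a cube $\{0,1\}^J$ are taken to be multilinear. Let $\Lambda_J=\Z_2[2z_j:j\in J]$ be the ring of polynomials on the cube in which each coefficient of degree $h$ is divisible by $2^h$. It is a local ring, and its residue map is evaluation modulo $2$ at any point.

We consider graphs whose vertices are $s$ pairwise nonadjacent \emph{terminals} and the ends of some disjoint edges called \emph{switches}, indexed by $J$. There may be further edges. A point $z\in\{0,1\}^J$ turns on the switches with $z_j=1$. A \emph{lift} of the graph is a matrix $K$ over $\Lambda_J$, not necessarily symmetric, that reduces to the adjacency matrix over $\F_2$. Let $I$ be the set of terminals and $O$ the set of ends of switches that are on. If $K_{OO}(z)$ is invertible modulo $2$, put
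\[
F(z)=K_{II}(z)-K_{IO}(z)K_{OO}(z)^{-1}K_{OI}(z)\in M_s(\Z_2).
\]
This has the same corank as the principal submatrix of $K(z)$ on $I\cup O$. Its reduction modulo $2$ does not depend on the lift.

\begin{proposition}\label{graph}
For $s\ge2$ and $\epsilon>0$ there is such a graph $\GG$ with the following properties.
\begin{itemize}
\item[\rm(a)] The matrix $K_{OO}(z)$ is invertible modulo $2$ for every $z$.
\item[\rm(b)] We have $F(z)\equiv0\pmod 2$ for a proportion at least $2^{-s^2}$ of all $z$.
\item[\rm(c)] For every lift, $F(z)$ has corank at least $2$ over $\Q_2$ for a proportion at most $\epsilon$ of all $z$.
\end{itemize}
\end{proposition}

\subsection{Three combinatorial lemmas}

Fix $e\geq2$. Suppose that the variables are divided into $m$ blocks, where block $a$ consists of the $z_{a,j,i}$ with $j\le N_a$ and $i\le e$. Put
\[
Q_a=\sum_{j=1}^{N_a}\prod_{i=1}^e z_{a,j,i}.
\]
A monomial is \emph{full} in a block if it has degree at least $e$ in that block. For a polynomial $P$ and a set $U$ of blocks, let $P_U$ be the sum of the terms of $P$ that are full in exactly the blocks of $U$. A \emph{box} is a set $\prod_a\{z_a^0,z_a^1\}$, where $z_a^x$ is a value of the $a$th block with $Q_a(z_a^x)\equiv x\pmod2$. We identify a box with $\{0,1\}^m$.

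\begin{lemma}\label{box}
Given $e,k,m,M$ and $\eta>0$, there are $N_1,\dots,N_m$ such that the following holds for any $M$ polynomials $P$ over $\Z/2^k\Z$. All but a proportion $\eta$ of the cube is a disjoint union of boxes, on each of which every $P_U$ depends only on the coordinates in $U$.
\end{lemma}

\begin{proof}
We combine the estimate of Babai--Nisan--Szegedy~\cite{BNS} with the order of choices in Shelah's cube lemma~\cite{Sh}. First take one block, of size $eN$, and a map $\pi$ to $(\Z/2^k\Z)^h$ whose components have degree less than $e$. For any character $\omega$, the function $\omega\circ\pi$ is a product of $e$ functions of modulus one, the $i$th of which involves no variable $z_{j,i}$. Applying Cauchy--Schwarz $e$ times gives
\[
\bigl|\E\,(-1)^{Q}\omega(\pi)\bigr|^{2^e}\le \E\,(-1)^{\sum_j\prod_i(z_{j,i}-z'_{j,i})}=(1-2^{1-e})^N .
\]
By Fourier inversion, if $N$ is large in terms of $e,k,h,\eta/m$, then all but a proportion $\eta/m$ of the points can be grouped into pairs having equal $\pi$ and opposite parity of $Q$.

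Choose $N_1,N_2,\dots,N_m$ successively, each sufficiently large, and form pairs in the reverse order. Suppose that a pair has been selected in each block after $a$. Consider the polynomials $P_U$ with $a\notin U$. Specialize the earlier blocks in all possible ways, and the later blocks to either member of their selected pairs. This gives polynomials of degree less than $e$ in block $a$, whose number is bounded independently of $N_a$. Pair off block $a$ using these as $\pi$, and continue with each resulting pair.
\end{proof}

\begin{lemma}\label{match}
Given $m'$, there is an $N$ with the following property. Colour with four colours the pairs $(i,T)$, where $T\subset[N]$, $|T|=4$ and $i\in[N]\setminus T$. Then there are $i_a\in T_a$ $(a\le m')$ such that $i_b\notin T_a$ for $a\ne b$, and all these pairs $(i_b,T_a)$ have the same colour.
\end{lemma}

\begin{proof}
By Ramsey's theorem for $5$-element sets, we may pass to a large subset of $[N]$ on which the colour depends only on the number of elements of $T$ below $i$. Two of the five possible numbers, say $g<g'$, give the same colour. Let $T_a$ consist of the $g$ smallest elements, the $4-g'$ largest elements, and an interval of $g'-g$ elements in between. Take these intervals disjoint, and take $i_a$ in the $a$th one.
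\end{proof}

The last lemma is a familiar use of Ramsey's theorem; compare \cite{AB}.

\begin{lemma}\label{sym}
Given $h$, $\ell$ and a finite abelian group, there is an $m$ such that, for every polynomial $P$ of degree at most $h$ on $\{0,1\}^m$ with coefficients in that group, the cube is a disjoint union of $\ell$-dimensional coordinate subcubes on each of which $P$ is symmetric.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Choose a large set $Y$ of variables on which all coefficients of degree $h$ agree. For each value of the other variables, $P$ is a symmetric polynomial in $Y$ plus a polynomial of degree less than $h$. Apply the induction hypothesis to the latter.
\end{proof}

\subsection{Construction of the graph}

Call one end of each switch its \emph{entrance} and the other its \emph{exit}. A \emph{chain} is a row of $e$ switches, with the exit of each adjacent to the entrance of the next. A \emph{block} is a disjoint union of chains; its variables form a block as above. To \emph{join} one block to another is to add edges from the last exit of every chain of the first to the first entrance of every chain of the second. A terminal may take the place of either block.

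A \emph{connector} from a terminal $u$ to a terminal $v$ has left blocks $L_i$, for $i\in[N]$, and right blocks $R_T$, for $T\subset[N]$ with $|T|=4$. We join $u$ to each $L_i$, join $L_i$ to $R_T$ when $i\in T$, and join each $R_T$ to $v$. The graph $\GG$ has one connector for each pair $u<v$.

Write a lift $K$ as the $\{0,1\}$-adjacency matrix plus a matrix $D$. A coefficient of degree $h$ in $D$ is divisible by $2^{\max(1,h)}$. Let $W$ be the set of all ends of switches. Let $P$ be the permutation matrix on $W$ given by the switches, let $Z$ be the diagonal matrix of their variables, and put $K'=K_{WW}-P$. Then
\begin{equation}\label{walk}
F=K_{II}-\sum_{j\ge0}K_{IW}(-ZPK')^jZPK_{WI}.
\end{equation}
We read this as a sum over walks between terminals, in which \emph{steps} alternate with \emph{crossings}. A crossing traverses a switch $j$ and has weight $-z_j$. A step either follows an edge that is not a switch, with weight $1$, or is a \emph{jump}, weighted by an entry of $D$.

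Between jumps, a walk runs wholly forwards or wholly backwards. Such a \emph{run} uses at most one left chain and one right chain. In particular $ZPK'$ is nilpotent modulo $2$, which proves (a) and the convergence of \eqref{walk}. Modulo $2$ the diagonal of $F$ vanishes, and
\begin{equation}\label{mod2}
F_{uv}\equiv F_{vu}\equiv\sum_{i\in T}Q_iQ_T ,
\end{equation}
where the sum is over the joined pairs of blocks in the connector from $u$ to $v$. This is a linear form in the first variables of the left chains, so it vanishes at least half of the time. Different connectors have disjoint variables, and (b) follows.

Let $\mathcal N_{uv}\subset M_s(\F_2)$ consist of the four matrices that have $1$ in positions $(u,v)$ and $(v,u)$, arbitrary entries in positions $(u,u)$ and $(v,v)$, and $0$ elsewhere. Write $|x|$ for the number of ones in a binary vector $x$.

\begin{lemma}\label{tile}
Given $k\ge2$, $\ell$ and $\eta>0$, the parameters of $\GG$ can be chosen so that the following holds for every lift and all $u<v$. All but a proportion $\eta$ of $\{0,1\}^J$ is a disjoint union of \emph{tiles}, each identified with $\{0,1\}^\ell$, with these properties. If $x,x'$ lie in a tile and $b=v_2(|x'|-|x|)\geq1$, then $F(x')\equiv F(x)\pmod{2^{\min(b,k)}}$. If also $b<k$, then
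\[
2^{-b}\bigl(F(x')-F(x)\bigr)\bmod 2\ \in\ \mathcal N_{uv}.
\]
\end{lemma}

\begin{proof}
Take $e=k$. Choose $m$ by Lemma~\ref{sym}, for degree $k$ and the group $M_s(\Z/2^k\Z)$. Choose $N_1,\dots,N_m$ by Lemma~\ref{box}, with $2$ in place of $e$, and put $m'=\sum N_a$. Choose $N$ by Lemma~\ref{match}. Finally choose the sizes of the $L_i$ and $R_T$ by Lemma~\ref{box}, for $s^2+2N\binom N4$ polynomials. Both uses of Lemma~\ref{box} have error $\eta/2$. Fix the variables outside the connector from $u$ to $v$, and work modulo $2^k$.

\smallskip\noindent\emph{Step 1: one variable for each block.} Expand \eqref{walk} into monomials. A term of valuation $j<k$ has at most $j$ jumps, and these contribute at most $j$ variables. Its degree is at most $2e(j+1)+j<(2j+3)e$, so it is full in at most $2j+2$ blocks.

Consider the terms that are nonzero modulo $4$ and full in four blocks. Such a term has one jump, contributing at most one variable, so its two runs meet all four blocks. Hence the walk begins and ends in $\{u,v\}$. In the $(u,v)$ entry, it runs through some $L_i$ into $R_T$, jumps into some $L_{i'}$, and runs on through $R_{T'}$. Here $i\in T$ and $i'\in T'$. The sum of these walks is
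\[
2Q_i\,H_{i',T}\,Q_{T'}\pmod 4,
\]
where $2H_{i',T}$ sums the portions from entering $R_T$ to leaving $L_{i'}$. The polynomial $H_{i',T}$ is independent of $i$ and $T'$, and has degree at most one in the variables outside $L_{i'}\cup R_T$. The part of this sum that is full in the four blocks is therefore $2Q_iQ_{T'}(H_{i',T})_{\{i',T\}}$. The reversed walks give an expression of the same shape for the $(v,u)$ entry, with polynomials $H'_{i',T}$.

Apply Lemma~\ref{box} to the entries of $F$ and to all the $H$ and $H'$. Fix a box, with coordinates $x_i,y_T$. On it, a coefficient of $F$ of degree $h\geq1$ is divisible by $2^{\lceil h/2\rceil-1}$. Let $\theta(i',T)\in\F_2^2$ be the pair of coefficients of $x_{i'}y_T$ in $(H_{i',T})_{\{i',T\}}$ and $(H'_{i',T})_{\{i',T\}}$. Modulo $4$, the coefficient of a quartic monomial in $(F_{uv},F_{vu})$ is $2\sum\theta(i',T)$, summed over the ways to write the monomial as $x_iy_Tx_{i'}y_{T'}$ with $i\in T$ and $i'\in T'$.

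\smallskip\noindent\emph{Step 2: removing the quartic terms.} Apply Lemma~\ref{match} to $\theta$. Write $x_a,y_a$ for the variables of $i_a,T_a$, and fix all the others arbitrarily. The divisibilities above persist, and the quartic coefficients are unchanged modulo $4$. The only quartic monomials that can remain in $(F_{uv},F_{vu})$ modulo $4$ are the $x_ay_ax_by_b$, and their coefficients are
\[
2\theta(i_b,T_a)+2\theta(i_a,T_b)\equiv0\pmod4 .
\]
So every entry of $F$, except possibly $F_{uu}$ and $F_{vv}$, now has degree at most $3$ modulo $4$. By \eqref{mod2}, the quadratic part of $F$ modulo $2$ is $\sum_a x_ay_a$ in positions $(u,v)$ and $(v,u)$, and zero elsewhere.

\smallskip\noindent\emph{Step 3: reduction to one parameter.} Divide the $m'$ pairs $(x_a,y_a)$ into blocks of $N_1,\dots,N_m$ pairs, and apply Lemma~\ref{box} with $2$ in place of $e$. A monomial full in $h$ blocks has degree at least $2h$. On each new box we therefore have $F=\sum_U f_U\prod_{a\in U}w_a$, where:
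\begin{itemize}
\item $f_U$ is divisible by $2^{|U|-1}$ when $U\ne\emptyset$;
\item if $|U|=1$, then $f_U$ is odd exactly in positions $(u,v)$ and $(v,u)$;
\item if $|U|=2$, then $f_U\equiv0\pmod4$ outside positions $(u,u)$ and $(v,v)$.
\end{itemize}
These properties survive restriction to coordinate subcubes. Our tiles are the subcubes given by Lemma~\ref{sym}. On a tile, $F(x)=f(|x|)$ with $f(t)=\sum_{h\le k}f_h\binom th$, and $f_h$ has the properties listed for $|U|=h$. We have
\[
f(t+n)-f(t)=\sum_{h\ge1}f_h(t)\binom nh,\qquad f_h(t)=\sum_{i\geq0} f_{h+i}\binom ti\equiv f_h\pmod{2^h}.
\]
If $v_2(n)=b\ge1$, then $v_2\binom nh\ge b-v_2(h)$. The terms with $h\ge3$ thus vanish modulo $2^{b+1}$, and the sum is $2^b(f_1+f_2/2)$ modulo $2^{b+1}$. Since $f_1+f_2/2$ reduces into $\mathcal N_{uv}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{graph}(c)}

We first claim that, for subspaces $L,R\subset\F_2^s$ of dimension at least $2$, there are $u<v$ such that every matrix in $\mathcal N_{uv}$ defines a nonzero pairing $L\times R\to\F_2$. Suppose not, and let $r_1,\dots,r_s$ be the coordinate functions on $R$. For all $u\ne v$ there are then $\kappa,\kappa'\in\F_2$ with
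\[
(\kappa l_u+l_v)r_u+(l_u+\kappa'l_v)r_v=0\qquad\text{for all }l\in L .
\]
It follows that if $l_u=0$, $r_u\neq0$ and $r_v\ne r_u$, then $l_v=0$. Choose $u,u'$ with $r_u,r_{u'}$ independent, and choose a nonzero $l\in L$ with $l_u=0$. Then $l_{u'}=0$. Every $r_v$ differs from $r_u$ or from $r_{u'}$, so $l=0$. This contradiction proves the claim.

Choose $g,h,\eta$ with $s/h+s^2(\eta+2^{1-g})\le\epsilon$, and put $k=(h+1)g$. Take $\ell$ so large that $|x|$ lies in each class modulo $2^k$ with probability at most $2^{1-k}$. Take $\GG$ as in Lemma~\ref{tile}, and fix a lift.

Let $\rho_j(z)$ be the number of elementary divisors of $F(z)$, including zeros, that are divisible by $2^j$. It is nonincreasing in $j$. So for some $j\in\{g,2g,\dots,hg\}$, we have $\rho_j(z)\ne\rho_{j+g}(z)$ for a proportion at most $s/h$ of all $z$. Call $z$ \emph{bad} if $\rho_j(z)=\rho_{j+g}(z)\ge2$. It remains to count the bad points.

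For bad $z$, choose $U,U'\in\GL_s(\Z_2)$ with $UF(z)U'\equiv\diag(C,0)\pmod{2^{j+g}}$, where $C$ is diagonal with entries of valuation less than $j$. Apply the claim to the reductions of the last $\rho_j(z)$ rows of $U$ and columns of $U'$. Call a resulting pair $(u,v)$ the \emph{type} of $z$.

Let $x$ be a bad point of type $(u,v)$ in a tile for $(u,v)$. Suppose that $x'$ lies in the same tile and that $b=v_2(|x'|-|x|)$ satisfies $j\le b<j+g$. Then $\rho_j(x')=\rho_j(x)$. The lower right block of $UF(x')U'$ is nonzero modulo $2^{b+1}$. Clearing the off-diagonal blocks changes it by a matrix of valuation at least $2b-(j-1)\ge b+1$. Hence $\rho_{b+1}(x')<\rho_j(x')$, and $x'$ is not bad.

Thus, among the bad points of type $(u,v)$ in a tile, $|x|$ modulo $2^j$ determines $|x|$ modulo $2^{j+g}$. These points make up at most $2^{1-g}$ of the tile. Summing over types, the proportion of bad points is at most $s^2(\eta+2^{1-g})$. \qed

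\section{Most curves in a suitable family of twists have $2^\infty$-Selmer corank at most one}

Let $P_0$ be a finite set of primes containing $2,3,5$. Let $p_1,\dots,p_r,p_1',\dots,p_r'$ be distinct primes congruent to $1$ modulo $8\prod_{p\in P_0}p$, and let $P$ consist of these and $P_0$. For $S\subset[r]$, put
\[
d_S=\prod_{i\in S}p_i\prod_{i\notin S}p_i' .
\]
Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$, with discriminant $\Delta=-16(4A^3+27B^2)$ and height $\max(4|A|^3,27B^2)$. For each $p\in P$ choose a ball $U_p\subset\Z_p^2\setminus p\Z_p^2$ on which $\Delta\ne0$. We require good reduction at $5$, good reduction with trace of Frobenius $0$ at each $p_i$, and good reduction with trace $3$ at each $p_i'$. Such curves over the residue fields exist by Deuring's theorem.

Let $\FF$ be the set of $E_{A,B}$ with $A,B\in\Z$ such that $(A,B)\in U_p$ for $p\in P$, and $p^2\nmid\Delta$ for $p\notin P$. For $E=E_{A,B}\in\FF$, put $E^S=E_{d_S^2A,\,d_S^3B}$.

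\begin{theorem}\label{rank}
For $E\in\FF$, the coranks $c(E^S)$ and $c(E^{S\sd\{i\}})$ have opposite parity. For each $\epsilon>0$ there is an $r$ such that, for any choice of the data above with this $r$, the pairs $(E,S)$ with $c(E^S)\ge2$ have upper density at most $\epsilon$ when ordered by the height of $E$.
\end{theorem}

For fixed $S$, the curves $E^S$ form a \emph{large family} in the sense of Bhargava and Shankar: it is defined by congruence conditions that, at all large $p$, allow every curve with $p^2\nmid\Delta$. Such a family has positive density and is equidistributed in the $(A,B)$-plane. We use the following results of \cite{BS2,BS3,BS4,BS5}.

\begin{theorem}[Bhargava--Shankar]\label{bs}
Fix $S$, and order $\FF$ by height.
\begin{itemize}
\item[\rm(a)] For $2\le n\le5$, the average number of elements of order $n$ in $\Sel_n(E^S)$ is $n$. The same holds if the sign of $\Delta$ is fixed.
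\item[\rm(b)] For $Y\subset[r]$, the average number of nonzero elements of $\Sel_2(E^S)$ that are trivial at $p_i$ for all $i\in Y$ is $2^{1-|Y|}$.
\end{itemize}
\end{theorem}

Part (b) comes from the product formula in \cite[\S3]{BS2}. The factor at $p$ is an integral of a sum of equal terms, one for each class in $E^S(\Q_p)/2E^S(\Q_p)$. At $p_i$ there are two classes, and we retain one. This equidistribution is discussed in \cite[\S12]{BG} and, for $5$-Selmer groups, in \cite[Theorem~9 and Remark~10]{BSk}.

\subsection{One matrix for all the twists}

Fix $E\in\FF$, and view each $\Sel(S):=\Sel_2(E^S)$ inside $H^1(\Q,E[2])$. Away from the $p_i$ the local conditions do not depend on $S$. Indeed, $d_S$ is a square at $P_0$ and at $\infty$. At $p_i'$, Frobenius has order $3$ on $E[2]$, so the local cohomology vanishes; this also shows that $E(\Q)[2]=0$. At $p\notin P$ the reduction has type $I_0$ or $I_1$, so $E^S(\Q_p^{\rm nr})$ is $2$-divisible and the condition is to be unramified. Let $\mathcal R\subset H^1(\Q,E[2])$ be the group defined by these conditions, with no condition at the $p_i$.

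Identify subsets of $[r]$ with points of $\{0,1\}^r$, and put $\Lambda=\Lambda_{[r]}$.

\begin{lemma}\label{forms}
Let $h=\dim\mathcal R$. There are linear forms $a_i,b_i$ $(i\le r)$ on $\Lambda^h$, and an identification $\F_2^h=\mathcal R$, with the following properties.
\begin{itemize}
\item[\rm(a)] The reductions of $a_i,b_i$ are the coordinates of the restriction map $\mathcal R\to H^1(\Q_{p_i},E[2])\cong\F_2^2$. The group $\Sel(S)$ is defined in $\mathcal R$ by
\begin{equation}\label{system}
a_i=0\quad(i\notin S),\qquad b_i=0\quad(i\in S).
\end{equation}
\item[\rm(b)] When its coefficients are evaluated at $S$, the system \eqref{system} has a space of solutions over $\Q_2$ of dimension at least $c(E^S)$.
\item[\rm(c)] The image of $\mathcal R$ in $\F_2^{2r}$ has dimension $r$, and $\sum_i a_ib_i$ vanishes on it.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=T_2E$. As a function of $S$, the value of the quadratic character of $d_S$ at a given Galois element has the form $\pm\prod_{i\in Y}(1-2z_i)$. These characters therefore combine into one character $\chi$ with values in $\Lambda^\times$.

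Let $C$ be either the residue field $\F_2$ of $\Lambda$, or $\Z_2$ regarded as a $\Lambda$-algebra by evaluation at some $S$. Then $T_C=T\otimes C(\chi)$ is $E[2]$ or $T_2E^S$. Let $\Pi$ be the Galois group over $\Q$ of the maximal pro-$2$ extension of $\Q(E[2])$ unramified outside $P$, $\Delta$ and $\infty$. It is topologically finitely generated, and every cocycle in $T_C$ unramified outside these places factors through it. Fix $g_0\in\Pi$ acting with order $3$ on $E[2]$. As $g_0-1$ is invertible on $T_C$, each cohomology class contains exactly one cocycle $\xi$ with $\xi(g_0)=0$.

We impose the following conditions on these cocycles. For $v\in P_0\cup\{\infty\}$, let $Z_v$ be the module of local cocycles in $T$ whose class is in the Kummer image. It is saturated, because the cokernel of the Kummer map is the torsion-free group $T_2H^1(\Q_v,E)$. For $v\mid\Delta$ outside $P$, let $Z_v$ be the module of coboundaries in $T$ on the inertia group. It is saturated, because inertia acts through a transvection that is nontrivial modulo $2$. In both cases $\chi$ is trivial on the group in question, and we require the restriction of $\xi$ to lie in $Z_v\otimes C$. For $C=\F_2$ these conditions define $\mathcal R$. For $C=\Z_2$ they hold on $\varprojlim\Sel_{2^j}(E^S)$, which has rank $c(E^S)$.

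A cocycle is determined by its values on finitely many generators of $\Pi$. Its value at any other element is a linear function of these, with coefficients in $\Lambda$ that do not depend on $C$. The relations of $\Pi$, the equation $\xi(g_0)=0$ and, by saturation, the local conditions thus form one system of linear equations over $\Lambda$. Keep a maximal set of equations that are independent over the residue field. Since $\Lambda$ is local, their solutions form a free module $\Lambda^h$, compatibly with base change. The cocycles above lie in $C^h$, and they fill it when $C=\F_2$.

Now let $p=p_i$. Let $\sigma$ be a Frobenius element and $\tau$ a generator of tame inertia, so that $\sigma\tau=\tau^p\sigma$. On $T\otimes\Lambda(\chi)$ we have $\sigma^2=-p$. Since $p+1\equiv2\pmod4$, the action of $\sigma$ on $E[2]$ has order $2$. Choose a linear form $\lambda:T\to\Z_2$ that is nonzero on the fixed line in $E[2]$, and put
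\[
a_i(\xi)=\lambda(\xi(\tau)),\qquad b_i(\xi)=\lambda\Bigl(\tfrac{p+1}2\,\xi(\tau)-(\sigma+1)\xi(\sigma)\Bigr).
\]
Modulo $2$, a local class is given by $\xi(\tau)$ in the fixed line and by $\xi(\sigma)$ modulo that line. So $a_i,b_i$ are coordinates.

If $i\notin S$, then Kummer classes in $T_2E^S$ are unramified, and $a_i=0$. If $i\in S$, then $\tau$ acts by $-1$, and the cocycle relation reads $(\sigma-1)\xi(\tau)=-2\xi(\sigma)$. Multiplying by $\sigma+1$ and dividing by $2$ gives $b_i=0$. Kummer classes modulo $2$ lift to $T_2E^S$ and form a line, so that line is $a_i=0$ or $b_i=0$ respectively. This proves (a) and (b).

The dimension in (c) is given by Poitou--Tate duality. Poonen and Rains \cite[\S4]{PR} define quadratic forms on the groups $H^1(\Q_v,E[2])$ that refine the Tate pairing, vanish on the Kummer images, and sum to zero on global classes. These forms are unchanged by quadratic twist \cite[Lemma~5.2]{KMR}. The form at $p_i$ therefore vanishes on both of our lines, and so equals $a_ib_i$. This proves (c).
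\end{proof}

Relax $\Sel(S)$ at $p_i$ alone. By duality the image at $p_i$ is a line, and by (c) it is one of the two coordinate lines. So $\dim\Sel(S)$ and $\dim\Sel(S\sd\{i\})$ differ by one. By the Cassels--Tate pairing, $c(E^S)\equiv\dim\Sel(S)\pmod 2$. This proves the first assertion of Theorem~\ref{rank}.

Suppose that $\mathcal R\to\F_2^{2r}$ is injective, so that $h=r$. For a given $S$, let $x_i$ be whichever of $a_i,b_i$ occurs in \eqref{system}, and let $y_i$ be the other. Call $S_0$ a \emph{base} if $\Sel(S_0)=0$. At a base the $x_i$ are coordinates on $\Lambda^r$, so $y=Kx$ for some $K\in M_r(\Lambda)$. By Lemma~\ref{forms}(c) its reduction $\bar K$ is alternating, and we regard it as a graph $\GG(S_0)$ on $[r]$. For $Y\subset[r]$, Lemma~\ref{forms} gives
\begin{equation}\label{kernel}
\Sel(S_0\sd Y)=\ker\bar K_{YY},\qquad c(E^{S_0\sd Y})\le\dim_{\Q_2}\ker K_{YY}(S_0\sd Y).
\end{equation}

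\subsection{The graphs are quasirandom}

For $\xi\in\mathcal R$, let $\beta(\xi)$ be the mean over $i\in[r]$ of the sign that is $+1$ if $\xi$ is trivial at $p_i$ and $-1$ otherwise. By Theorem~\ref{bs}(b), the average over $E$ of $\sum_{0\ne\xi\in\Sel(S)}\beta(\xi)^2$ is $2/r$: when the square is expanded, the terms with two different indices average to zero. Hence, for any $C>0$, all $E\in\FF$ outside a set of upper density at most $5/C$ satisfy
\begin{equation}\label{good}
\E_S\,\#\Sel(S)\le C,\qquad \E_S\sum_{0\ne\xi\in\Sel(S)}\beta(\xi)^2\le C/r .
\end{equation}
Fix $C$ and such an $E$. For the rest of this section, $o(1)$ refers to $r\to\infty$, uniformly in $E$ and in the choice of primes and balls.

Call $S$ \emph{balanced} if $|\beta(\xi)|\le r^{-1/4}$ for all nonzero $\xi\in\Sel(S)$. All but a proportion $Cr^{-1/2}$ of the sets $S$ are balanced. A class trivial at every $p_i$ lies in every $\Sel(S)$ and has $\beta=1$, so $\mathcal R\to\F_2^{2r}$ is injective for large $r$. If $S$ is balanced and $\Sel(S)$ has bounded dimension, then Fourier inversion shows that the $y_i$ are asymptotically equidistributed in the dual of $\Sel(S)$.

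Let $\mathcal H$ be a fixed graph with $q$ vertices, among which is a set $I$ of $s$ pairwise nonadjacent terminals. A \emph{copy} of $\mathcal H$ is a pair $(S_0,\iota)$, where $S_0$ is a base and $\iota$ embeds $\mathcal H$ in $\GG(S_0)$ as an induced subgraph. We say that the copy \emph{lies over} $S=S_0\sd\iota(I)$. By \eqref{kernel}, $\dim\Sel(S)=s$.

\begin{lemma}\label{count}
There is a constant $\gamma>0$, depending only on $q$ and $s$, such that all but $o(2^r)$ of the sets $S$ with $\dim\Sel(S)=s$ have $(\gamma+o(1))r^q$ copies of $\mathcal H$ lying over them.
\end{lemma}

\begin{proof}
Call a base $S_0$ \emph{typical} if, for every $m\le\log r$, the set $S_0\sd Y$ is balanced for all but a proportion $r^{-1/4}$ of the $m$-element sets $Y$. By Markov's inequality, only $o(2^r)$ bases are not typical.

We first show that $\GG(S_0)$ is quasirandom when $S_0$ is typical. Put $u_i=((-1)^{\bar K_{ij}})_j\in\R^r$, and normalize the inner product so that these are unit vectors. Fix $m$. If $Y$ is an independent set of size $m$, then $\Sel(S_0\sd Y)=\F_2^Y$. If $S_0\sd Y$ is also balanced, it follows that $Y$ has $(2^{-m}+o(1))r$ common non-neighbours, and that $\langle u_i,u_{i'}\rangle=o(1)$ for distinct $i,i'\in Y$. By induction on $m$, independent $m$-tuples have density $2^{-\binom m2}+o(1)$, and each coordinate of a random independent $m$-tuple is asymptotically uniform. So for any $f:[r]\to[-1,1]$,
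\[
\bigl\|\E_if(i)u_i\bigr\|\le\E_Y\Bigl\|\frac1m\sum_{i\in Y}f(i)u_i\Bigr\|+o(1)\le m^{-1/2}+o(1),
\]
where $Y$ runs over the independent sets of size $m$. As $m$ is arbitrary, $\E_{i,j}f(i)f'(j)(-1)^{\bar K_{ij}}=o(1)$ uniformly for $f,f'$ bounded by $1$. Now expand the indicator of an adjacency pattern in these signs, as in \cite{CGW}. For any sets $X_1,\dots,X_{q-s}\subset[r]$, the number of tuples in $\prod X_i$ with a prescribed pattern is
\begin{equation}\label{pattern}
2^{-\binom{q-s}2}\prod_i|X_i|+o(r^{q-s}).
\end{equation}

Let $\dim\Sel(S)=s$. Discarding $o(2^r)$ sets, we may assume that $S$ is balanced, and that $S\sd Y$ is an atypical base for only $o(r^s)$ ordered $s$-tuples $Y$.

The set $S\sd Y$ is a base exactly when the $y_i$ with $i\in Y$ form a basis of the dual of $\Sel(S)$. Necessity is clear. Conversely, let $\xi\in\Sel(S\sd Y)$. Polarizing Lemma~\ref{forms}(c) gives $\sum_{i\in Y}x_i(\xi)y_i(\xi')=0$ for all $\xi'\in\Sel(S)$. So $\xi\in\Sel(S)$, and $\xi=0$ because $y_i(\xi)=0$ for $i\in Y$.

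Since $S$ is balanced, a proportion $2^{-s^2}\#\GL_s(\F_2)+o(1)$ of the tuples $Y$ give bases. For these, $Y$ is independent in $\GG(S\sd Y)$ by \eqref{kernel}. The adjacencies of another vertex $j$ to $Y$ are the values of $y_j$ on a basis of $\Sel(S)$, so each possibility occurs for $(2^{-s}+o(1))r$ vertices. The lemma now follows from \eqref{pattern}.
\end{proof}

\subsection{Proof of Theorem~\ref{rank}}

Fix $s\ge2$. Let $\pi$ be the proportion of all $S$ with $\dim\Sel(S)=s$, and let $\pi'$ be the proportion of all $S$ with $\dim\Sel(S)=s$ and $c(E^S)\ge2$. We show that $\pi'=o(1)$.

Given $\epsilon'>0$, take the graph $\GG$ of Proposition~\ref{graph} for $s$ and $\epsilon'$, with $q$ vertices. Let $\mathcal Z$ be the set of $z\in\{0,1\}^J$ with $F(z)\equiv0\pmod2$. For a copy $(S_0,\iota)$ of $\GG$, put $S(z)=S_0\sd\iota(I\cup O)$, with $O=O(z)$ as in \S2. We count in two ways the triples $(S_0,\iota,z)$ with $z\in\mathcal Z$ and $c(E^{S(z)})\ge2$.

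First fix the copy. Each coordinate of $S(z)$ is a constant, some $z_j$, or some $1-z_j$. So the submatrix of $K(S(z))$ on the image of $\iota$ is a lift of $\GG$. By \eqref{kernel} and Proposition~\ref{graph}(c), at most $\epsilon'2^{|J|}$ values of $z$ contribute. By Lemma~\ref{count}, the number of triples is at most
\[
\epsilon'2^{|J|}(\gamma\pi+o(1))2^rr^q .
\]

Next fix $z\in\mathcal Z$. By Proposition~\ref{graph}(a), $S_1=S_0\sd\iota(O)$ is a base. Its graph is obtained by exchanging $x_i$ and $y_i$ for $i\in\iota(O)$. On restricting to the subspace where $x_i=0$ outside the image of $\iota$, we see that the induced graph on that image is a graph $\GG^z$ determined by $\GG$ and $z$. The adjacency matrix of its terminals is $F(z)\bmod2$, which is zero. The exchange is reversible, so $(S_0,\iota)\mapsto(S_1,\iota)$ is a bijection from copies of $\GG$ to copies of $\GG^z$. The new copy lies over $S(z)$. By Lemma~\ref{count} for each $\GG^z$, the number of triples is
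\[
|\mathcal Z|(\gamma\pi'+o(1))2^rr^q .
\]

By Proposition~\ref{graph}(b), $\pi'\le2^{s^2}\epsilon'+o(1)$, and so $\pi'=o(1)$. We always have $c(E^S)\le\dim\Sel(S)$, and by \eqref{good} the dimension exceeds $s_0$ for a proportion at most $C2^{-s_0}$ of all $S$. Hence $c(E^S)\ge2$ for a proportion $o(1)$ of all $S$, uniformly over the $E$ satisfying \eqref{good}. Take $C=10/\epsilon$ and then $r$ large. \qed

\section{The conjectured proportions are attained in congruence families (Proofs of Theorems 1, 2 and 3)}

For $n=2,3,4$, let $V$ be the space of binary quartic forms, ternary cubic forms, or pairs of quaternary quadratic forms, of dimension $m=5,10,20$. Let $G$ be, respectively, $\PGL_2$, $\PGL_3$, or
\[
\{(g_2,g_4)\in\GL_2\times\GL_4:\det g_2\det g_4=1\}/\{(\lambda^{-2},\lambda)\},
\]
acting as in \cite[\S4]{B}. Put $\Gamma=G(\Z)$. The Jacobian of the curve defined by $v\in V$ is $E_{A(v),B(v)}$, where the invariants $A,B$ have degrees $2m/5$ and $3m/5$.

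Let $V^\flat\subset V(\R)$ be defined by $\Delta\ne0$ if $n=3$, and by $\Delta<0$ if $n$ is even. For these invariants $H^1(\R,E[n])=0$. So each fibre of $(A,B)$ on $V^\flat$ is a single $G(\R)$-orbit, soluble over $\R$, with stabilizers of order $n$. We use the following facts from \cite{BS2,BS3,BS4,CFS}.

\begin{itemize}
\item[(i)] Over a field $L$ of characteristic $0$, the soluble $G(L)$-orbits with given invariants and $\Delta\neq0$ correspond to $E(L)/nE(L)$, and their stabilizers are isomorphic to $E(L)[n]$. The locally soluble $G(\Q)$-orbits correspond to $\Sel_n(E)$. An element of $V(\Q)$ is called \emph{generic} if its class in $H^1(\Q,E[n])$ has order $n$. Nongeneric lattice points have density zero in the dilates of a bounded set.
\item[(ii)] Let $p\ge5$, $A,B\in\Z_p$ and $p^2\nmid\Delta$. A $G(\Q_p)$-orbit with these invariants is soluble exactly when it meets $V(\Z_p)$. If $v$ in such an orbit and $gv$ are both integral, then $g\in G(\Z_p)$. Also, $G$ has class number one.
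\item[(iii)] Lebesgue measure on $\Gamma\backslash V^\flat$ pushes forward to a constant multiple of $dA\,dB$. In a $\Gamma$-invariant congruence family, the number of generic orbits in $V^\flat$ of height less than $X$ is asymptotic to the corresponding volume times the density of the family. Imposing $p^2\nmid\Delta$ at all $p\geq5$ not dividing the modulus multiplies this by the product of the local densities, which are $1-O(p^{-2})$.
\end{itemize}

\subsection{Construction of the families}

Fix $k$. Let $P_0$ contain all primes up to $k+5$, and take $r$ from Theorem~\ref{rank} with $\epsilon=1/k$. By the prime number theorem in progressions, we may choose the $p_i,p_i'$ so close together that $d_S/d_{S'}\le1+1/k$ for all $S,S'$. Let $U_p^S$ be the image of $U_p$ under $(A,B)\mapsto(d_S^2A,d_S^3B)$.

Every $G(\Q_p)$-orbit with $\Delta\neq0$ contains a point with trivial stabilizer in $G(\Z_p)$. Indeed, the stabilizer in $G(\Q_p)$ is finite and has no nontrivial central element. After a generic conjugation none of its nontrivial elements is upper triangular. Conjugating further by a high power of a suitable diagonal element moves all of them out of $G(\Z_p)$.

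For $p\in P\setminus\{5\}$, choose such a point in each soluble orbit above the centre of $U_p^S$, and extend it to a local analytic section of $(A,B)$. Shrink $U_p$ so that, for every $S$, these sections represent each soluble orbit above $U_p^S$ exactly once and have trivial stabilizers in $G(\Z_p)$, and so that $\#E^S(\Q_p)[n]$ is constant on $U_p$. This is possible because the orbits and stabilizers are locally constant and the action is proper where $\Delta\ne0$.

Let $\Omega_{S,p}$ be the union of the $G(\Z_p)$-translates of the images of these sections. It is compact and open in $V(\Q_p)$. Let $\Omega_{S,5}$ be the set of elements of $V(\Z_5)$ with invariants in $U_5^S$, and put $\Omega_{S,p}=V(\Z_p)$ for $p\notin P$. Define
\[
\Omega_S=\{v\in V(\Q):v\in\Omega_{S,p}\text{ for all }p\},\qquad\Omega=\bigsqcup_S\Omega_S .
\]
The union is disjoint because the valuations of $\Delta$ determine $S$. Let $\Omega^*$ be the subset of $\Omega$ on which $p^2\nmid\Delta$ for all $p\notin P$. Its elements are locally soluble, and their Jacobians are the curves $E^S$ with $E\in\FF$.

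\begin{lemma}\label{mult}
The group $\Gamma$ acts freely on $\Omega$. There is an integer $\mu\geq1$ such that, for all $E\in\FF$ and all $S$, each element of $\Sel_n(E^S)$ is represented by exactly $\mu$ orbits of $\Gamma$ on $\Omega^*$.
\end{lemma}

\begin{proof}
The unramified twists of $E$ have $p_i+1\equiv2\pmod{12}$ points modulo $p_i$, and a number $p_i'+1\pm3$ prime to $6$ modulo $p_i'$. The ramified twists have type $I_0^*$, so their local torsion of order prime to the residue characteristic is killed by $2$. Thus, for every $S$, we have $\#E^S(\Q_{p_i})[n]=\gcd(2,n)$ and $E^S(\Q_{p_i'})[n]=0$. In particular, all stabilizers in $G(\Q)$ are trivial.

Let $v\in V(\Q)$ represent a Selmer element. Since $G$ has class number one, the number of $\Gamma$-orbits in $G(\Q)v\cap\Omega_S$ is
\[
\prod_p\#\Bigl(G(\Z_p)\backslash\{g\in G(\Q_p):gv\in\Omega_{S,p}\}\Bigr)=\prod_{p\in P\setminus\{5\}}\#E^S(\Q_p)[n],
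\]
by (i), (ii) and the construction. The factors at $P_0$ are also independent of $S$, since $d_S$ is a square there.
\end{proof}

Let $a\in G(\Q)$ be the image of $\diag(5^k,5^{-k},1,\dots,1)$, taken in both factors when $n=4$. Put
\[
\Sigma_k'=\bigsqcup_{g\in\Gamma a\Gamma/\Gamma}g\,\Omega .
\]
This union is disjoint: if $g\Omega$ meets $g'\Omega$, then (ii) at $5$ gives $g^{-1}g'\in G(\Z[1/5])\cap G(\Z_5)=\Gamma$. The set $\Sigma_k'$ is $\Gamma$-invariant and is a finite union of cosets of a lattice in $V(\Q)$. So, for a suitable positive integer $M$, the set $\Sigma_k=M^2\Sigma_k'$ is a $\Gamma$-invariant congruence family. Scaling by a square changes neither the curves nor the limits in our theorems, so we work with $\Sigma_k'$.

\subsection{Counting the soluble forms}

Let $\psi\ge0$ be a nonzero continuous function with compact support in $V^\flat$. It suffices to prove the theorems with each $v\in\Sigma_k'$ weighted by $\psi(v/t)$. Indeed, the indicator of $\BB$ can be approximated in $L^1$ by such functions. Since $t^{-1}\Sigma_k'$ becomes equidistributed, the resulting error in the limiting proportions is small uniformly in $k$. Below, $o(1)$ denotes a quantity that tends to zero when first $t\to\infty$ and then $k\to\infty$, with $\psi$ fixed.

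Define functions on $\Gamma\backslash V^\flat$ by
\[
W_k(v)=\frac1{\#(\Gamma a\Gamma/\Gamma)}\sum_{g\in\Gamma a\Gamma}\psi(gv),\qquad
w(v)=\frac1{\Vol(G(\R)/\Gamma)}\int_{G(\R)}\psi(gv)\,dg .
\]
Both have integral $\int\psi$. The function $W_k$ is continuous with compact support, and $w$ is a continuous, compactly supported function of $(A,B)$. Solubility and local solubility are invariant under $G(\Q)$. So the proportions we want are the proportions among the orbits $v\in\Gamma\backslash\Omega$, weighted by $W_k(v/t)$. By (i) we may keep only the generic orbits.

The sets $\Gamma a\Gamma/\Gamma$ become equidistributed in $G(\R)/\Gamma$ as $k\to\infty$. For $\SL_2$, $\SL_3$ and $\SL_4$ this is the equidistribution of Hecke points~\cite{COU}, and the case $\SL_2\times\SL_4$ follows by taking products. It passes to $G$ because $\Gamma$ and $G(\R)$ are generated by the images of the corresponding special linear groups and by diagonal sign matrices, which commute with $a$. Hence $W_k\to w$ pointwise. As the integrals are equal, Scheff\'e's lemma gives
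\begin{equation}\label{L1}
\|W_k-w\|_{L^1(\Gamma\backslash V^\flat)}\longrightarrow0 .
\end{equation}

For fixed $k$, the rescaled generic orbits in $\Omega$ become equidistributed on compact subsets of $\Gamma\backslash V^\flat$. By (iii), no mass escapes at bounded height. So \eqref{L1} allows us to replace the weight $W_k$ by $w$, at a cost of $o(1)$ in the proportions. By (iii) again, and since $P$ contains all primes up to $k$, we may replace $\Omega$ by $\Omega^*$ at a further cost of $o(1)$. In particular,
\begin{equation}\label{loc}
\text{the proportion of locally soluble forms is }1-o(1).
\end{equation}

Write $w_t(E^S)$ for the common value of $w(v/t)$ on the forms with Jacobian $E^S$, taken to be zero outside $V^\flat$. Let $e_n(\rho)$ be the number of elements of order $n$ in $(\Z/n\Z)^\rho$. By Lemma~\ref{mult}, the soluble generic orbits in $\Omega^*$ have total weight
\[
\mu\sum_{E,S}w_t(E^S)\,e_n(\rk E^S(\Q)).
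\]
The total weight of all generic orbits in $\Omega^*$ is asymptotic to $n\mu\sum_{E,S}w_t(E^S)$. To see this, note that each of these two quantities is asymptotic to a constant times $t^m\int w\,dA\,dB$, with constants independent of $w$. The constants agree by Theorem~\ref{bs}(a) and Lemma~\ref{mult}. Therefore
\begin{equation}\label{solprop}
\text{the proportion of soluble forms is }\frac1n\,\E\bigl[e_n(\rk E^S(\Q))\bigr]+o(1),
\end{equation}
where the pair $(E,S)$ is chosen with probability proportional to $w_t(E^S)$.

The $d_S$ are within a factor $1+1/k$ of one another. So, for large $t$, this probability measure is bounded by $O_\psi(1)$ times the uniform measure on the pairs with $E$ below a suitable height. Theorem~\ref{rank} and Theorem~\ref{bs}(a) now give
\[
{\rm Prob}\bigl(c(E^S)\ge2\bigr)=o(1),\qquad \E\bigl[5^{\rk E^S(\Q)}\bigr]=O_\psi(1).
\]
Since $e_n(\rho)\le n^\rho$ and $n<5$, H\"older's inequality shows that the pairs with $c(E^S)\ge2$ contribute $o(1)$ to \eqref{solprop}.

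The involution $S\mapsto S\sd\{1\}$ reverses the parity of $c(E^S)$. By the uniform continuity of $w$, it changes the probability measure by $o(1)$ in total variation. Hence $c(E^S)$ takes each of the values $0$ and $1$ with probability $1/2+o(1)$.

Finally, $\rk E^S(\Q)\le c(E^S)$, while $e_n(0)=0$ and $e_n(1)=\varphi(n)$. So the proportion of soluble forms is at most
\[
\frac{\varphi(n)}{2n}+o(1),
\]
with equality if \eqref{conv} holds. The main term is $1/3$ for $n=3$, and $1/4$ for $n=2$ and $n=4$. Together with \eqref{loc}, this proves Theorems~\ref{main}, \ref{main2} and~\ref{main3}. \qed

\end{document}
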